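\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\title{Discontinuity growth of interval exchange maps\\ by first differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}^1}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\maketitle

\begin{abstract}
Novak proved that the number $d(f^n)$ of discontinuities of the iterates of an interval exchange is either bounded or of linear growth. We give a one-paragraph proof: when periodic points are left out of the count, its increment from $n$ to $n+1$ is a sum of a fixed finite number of eventually constant terms. The same sum gives the exact growth rate. We also classify the maps of bounded growth by a single explicit regluing of the circle, and recover the fact that the group of interval exchanges has no distortion elements.
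\end{abstract}

\section{Introduction}

A bijection $f$ of the circle $\T=\mathbb{R}/\mathbb{Z}\cong[0,1)$ is an \emph{interval exchange} if $\T$ can be divided into finitely many arcs $[a,b)$ on each of which $f$ is a translation. These maps form a group $\E$. Their dynamics has been studied at least since Keane {\bf\cite{Keane}}; for the algebraic properties of $\E$, see the survey of Dahmani {\bf\cite{Dahmani}}.

Write $D(f)$ for the finite set of points where $f:\T\to\T$ is discontinuous, and $d(f)$ for its cardinality. Two kinds of behavior under iteration are easy to find. If the points of $D(f)$ lie on distinct infinite orbits, then $d(f^n)=|n|\,d(f)$. At the other extreme, for $0<\alpha<\beta\leq 1$, let $r_{\alpha,\beta}$ act on $[0,\beta)$ by $x\mapsto x+\alpha \bmod \beta$ and fix all other points. No iterate of this map has more than three discontinuities. The main theorem of Novak {\bf\cite{Novak}} says that these are the only two types of growth.

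\begin{thm}[Novak]\label{dichotomy}
For every $f\in\E$ there is an integer $k\geq 0$ such that
\[ d(f^n)=k|n|+O(1), \qquad n\in\mathbb{Z}. \]
In particular, $d(f^n)$ is bounded or grows linearly.
\end{thm}

The purpose of this note is to give a simpler proof, which is found in Section 2. The detailed form of the theorem {\bf\cite[Proposition 2.3]{Novak}} also identifies $k$ as the number of nonresolving fundamental discontinuities of $f$; this is Proposition \ref{rate} below.

The earlier proofs known to us are of three kinds. Novak locates the discontinuities of $f^n$ along the orbits that meet $D(f)$, and makes separate estimates for periodic, non-fundamental, resolving and nonresolving discontinuities. Guelman and Liousse {\bf\cite[Section 4]{GL}} and, recently, Guelman and Militon {\bf\cite[Proposition 3.2]{GM}} carry out a similar case analysis for larger classes of maps. Dahmani, Fujiwara and Guirardel {\bf\cite{DFG}} perform repeated surgery on a suspension of $f$ until they reach a conjugate $g$, on a new domain, with $d(g^n)=n\,d(g)$. The most concise approach is that of Cornulier {\bf\cite{Cornulier}}, who constructs an action on an auxiliary set with a commensurated subset, and then applies the structure theory of such actions of $\mathbb{Z}$ {\bf\cite{CornulierFW}}.

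The proof given here does not determine which points are discontinuities of $f^n$. It compares the counts for $f^{n+1}$ and $f^n$, and in this comparison everything cancels except one term for each point of $D(f)$. No auxiliary space or conjugacy is constructed, no one-sided orbits are followed, and the bounded and linear cases are never separated. The ingredients themselves are old. The two composition rules that we use are standard (see {\bf\cite[Lemma 3.1]{GM}}), and the fact that continuity of $f^n$ at a nonperiodic point stabilizes is already used in {\bf\cite{Novak}}. Taking first differences is a familiar device in the study of word complexity; see Cassaigne {\bf\cite{Cassaigne}}.

The bounded case of the dichotomy has a complete description. Following Novak, call a conjugate of some $r_{\alpha,\beta}$ by a rotation of $\T$ a \emph{restricted rotation}, and call the set of points moved by a map its \emph{support}.

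\begin{thm}[Novak]\label{classification}
If $f\in\E$ has infinite order and $d(f^n)$ is bounded, then a positive power of $f$ is conjugate in $\E$ to a product of disjointly supported restricted rotations, each of infinite order.
\end{thm}

The original proof depends on the decomposition into minimal components and on a criterion of Li {\bf\cite{Li}} for conjugacy to an irrational rotation. Later proofs remove discontinuities by induction {\bf\cite{DFG}}, {\bf\cite{GL}}, {\bf\cite{GM}}, or use a regularization theorem for partial actions {\bf\cite{Cornulier}}. In Section 3 we keep from {\bf\cite{DFG}} and {\bf\cite{Cornulier}} the idea of cutting and regluing the circle so that $f$ becomes continuous, but we obtain the whole gluing at once, from a formula.

An infinite-order element $f\in\E$ is a \emph{distortion element} if it belongs to a subgroup with a finite generating set $S$ whose word length satisfies $\liminf_{n\to\infty}|f^n|_S/n=0$.

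\begin{thm}[Novak]\label{distortion}
No interval exchange is a distortion element of $\E$.
\end{thm}

This is deduced in Section 4 by Novak's argument, with a small change that merges two of its cases. None of the proofs below relies on an outside result. The further applications in {\bf\cite{Novak}}, to centralizers and automorphisms, are not revisited here.

\section{Discontinuity Growth}

If an interval exchange $f$ is continuous at $x$, then it translates an open arc around $x$ onto an open arc around $f(x)$. Hence $f^{-1}$ is continuous at $f(x)$, and by symmetry $d(f^{-1})=d(f)$.

Fix $f\in\E$ and put $D=D(f)$. For $n\geq 0$, let $u_n(x)=1$ if $f^n$ is discontinuous at $x$, and $u_n(x)=0$ otherwise. Composing with a local translation, on either side, neither creates nor removes a discontinuity. So the two factorizations $f^{n+1}=f^n\circ f=f\circ f^n$ give
\begin{align}
u_{n+1}(x)&=u_n(f(x)) &&\text{if } x\notin D, \label{first}\\
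u_{n+1}(x)&=u_n(x) &&\text{if } f^n(x)\notin D. \label{last}
\end{align}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $X$ be the set of nonperiodic points of $f$, and let $a_n=\sum_{x\in X}u_n(x)$. Each discontinuity of $f^n$ lies on an orbit that meets $D$, and the periodic orbits that meet $D$ contain finitely many points in all. Thus $d(f^n)=a_n+O(1)$. Since $f$ permutes $X$, we also have $a_n=\sum_{x\in X}u_n(f(x))$, so by \eqref{first},
\begin{equation}\label{difference}
a_{n+1}-a_n=\sum_{x\in X\cap D}\bigl(u_{n+1}(x)-u_n(f(x))\bigr).
\end{equation}
A point $y\in X$ visits the finite set $D$ only finitely often, so $u_n(y)$ is eventually constant by \eqref{last}. The finite sum \eqref{difference} is therefore equal to a fixed integer $k$ for all large $n$. Hence $a_n=kn+O(1)$, and $k\geq0$ because $a_n\geq 0$. Finally, $d(f^{-n})=d(f^n)$.
\end{proof}

To identify $k$, we recall Novak's terminology.

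\begin{defn}
A point $x\in X\cap D$ is a \emph{fundamental discontinuity} if $f^{-i}(x)\notin D$ for all $i\geq 1$. It is \emph{nonresolving} if $f^n$ is discontinuous at $x$ for all large $n$.
\end{defn}

\begin{prop}\label{rate}
The integer $k$ in Theorem \ref{dichotomy} is the number of nonresolving fundamental discontinuities of $f$.
\end{prop}

\begin{proof}
For $x\in X$, let $u(x)$ be the eventual value of $u_n(x)$. By \eqref{difference} and \eqref{first},
\[ k=\sum_{x\in X}\bigl(u(x)-u(f(x))\bigr), \]
where the terms with $x\notin D$ vanish. An infinite orbit that meets $D$ contains exactly one fundamental discontinuity $x_0$. Choose $m\geq 1$ so that $f^i(x_0)\notin D$ for all $i\geq m$; then $u(f^m(x_0))=0$. The terms on this orbit telescope to $u(x_0)-u(f^m(x_0))=u(x_0)$, which is $1$ if $x_0$ is nonresolving and $0$ otherwise.
\end{proof}

\begin{rem}
The proof also shows when the growth becomes exactly linear. Choose $L\geq 0$ such that $f^n(x)\notin D$ for all $x\in X\cap D$ and $n>L$. For such $x$ and $n$, rule \eqref{last} gives $u_{n+1}(x)=u_n(x)$ and $u_n(f(x))=u_{n-1}(f(x))$. So the sum \eqref{difference} has the same value at $n$ as at $n-1$, and
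\[ a_n=a_L+k(n-L) \quad\text{for all } n\geq L. \]
\end{rem}

\section{Maps with bounded discontinuity growth}

The first lemma is well known. It allows the periodic points to be set aside.

\begin{lem}\label{periods}
For each $f\in\E$ there is an $m\geq 1$ such that $f^m$ fixes every periodic point of $f$.
\end{lem}

\begin{proof}
If $D=D(f)$ is empty, then $f$ is a rotation and the claim is clear. Otherwise, let $O$ be a periodic orbit, and let $t\geq 0$ be least such that the translate $O-t$ meets $D$. For $x\in O$, the arc $(x-t,x]$ misses $D$, so $f(x-t)=f(x)-t$ by right-continuity. Thus $O-t$ is a periodic orbit through a point of $D$, with the same period as $O$. Only finitely many periods can therefore occur, and we take $m$ to be a common multiple of them.
\end{proof}

Let $f_-$ be the left-continuous version of $f$, that is, the bijection of $\T$ which translates the arcs $(a,b]$ as $f$ translates the arcs $[a,b)$. For each $x$ and all sufficiently small $t>0$,
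\begin{equation}\label{germs}
f(x+t)=f(x)+t, \qquad f(x-t)=f_-(x)-t.
\end{equation}
By iteration, the same identities hold for $f^n$ and $f_-^n=(f_-)^n$. In particular, $f^n$ is continuous at $x$ exactly when $f_-^n(x)=f^n(x)$.

The next lemma supplies the gluing. The limit in its proof is modeled on the wave operators of scattering theory {\bf\cite{RS}}.

\begin{lem}\label{sigma}
Suppose that $f$ has no periodic points and that $d(f^n)\leq N$ for all $n$. Then there is a permutation $\sigma$ of $\T$, moving at most $N$ points, such that $f\sigma=\sigma f_-$.
\end{lem}

\begin{proof}
For $n\geq 0$, the permutation
\[ \sigma_n=f^{-n}f_-^n \]
moves exactly the points of $D(f^n)$. The map $f_-$ has no periodic points, since $f_-^p(x)=x$ would give $f^p(x-t)=x-t$ for small $t>0$. So for each $x$ and all large $n$ we have $f_-^n(x)\notin D(f)$. As $f$ and $f_-$ agree outside $D(f)$, it follows that $\sigma_{n+1}(x)=\sigma_n(x)$ for all large $n$. Let $\sigma(x)$ be this eventual value.

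On any finite set, $\sigma$ agrees with some $\sigma_n$. Hence $\sigma$ is injective and moves at most $N$ points, so it is a permutation. Letting $n\to\infty$ in the identity $f\sigma_{n+1}=\sigma_nf_-$ gives $f\sigma=\sigma f_-$.
\end{proof}

For example, if $f$ is a product of infinite-order restricted rotations with supports $[0,\frac12)$ and $[\frac12,1)$, then $\sigma$ transposes $0$ and $\frac12$. The construction below then closes each of the two supports into a circle.

\begin{proof}[Proof of Theorem \ref{classification}]
Assume first that $f$ has no periodic points, and take $\sigma$ from Lemma \ref{sigma}. Let $C$ be the finite set consisting of $0$ and the points moved by $\sigma$, so that $\sigma(C)=C$. Cut $\T$ at the points of $C$ into half-open arcs, each containing its left endpoint. For every $c\in C$, attach the end of the arc that ends at $c$ to the start of the arc that starts at $\sigma(c)$. The result is a finite disjoint union $Y$ of oriented circles, with the same underlying set as $\T$.

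For any $x$, whether or not it lies in $C$, and for small $t>0$, the points of $Y$ at distance $t$ after and before $\sigma(x)$ are $\sigma(x)+t$ and $x-t$, respectively. Put $y=f_-(x)$. Then $f(\sigma(x))=\sigma(y)$, and \eqref{germs} gives
\[ f(\sigma(x)+t)=\sigma(y)+t, \qquad f(x-t)=y-t. \]
So $f$ carries a neighborhood of $\sigma(x)$ in $Y$ onto a neighborhood of $\sigma(y)$ by an orientation-preserving isometry. Every point of $Y$ has the form $\sigma(x)$, so $f$ is a bijective, orientation-preserving local isometry of $Y$. It therefore permutes the circles, and some power $f^q$, $q\geq1$, acts on each of them by a rotation. These rotations have infinite order, as $f$ has no periodic points. Open each circle at one point, and lay the resulting intervals side by side in $[0,1)$. This defines $h\in\E$ such that $hf^qh^{-1}$ has the required form.

In general, let $g=f^m$, with $m$ as in Lemma \ref{periods}. The fixed set of $g$ is a finite union of half-open arcs, and it is not all of $\T$ because $f$ has infinite order. Since $d(g_1g_2)\leq d(g_1)+d(g_2)$, conjugation in $\E$ preserves bounded growth. So we may assume that the support of $g$ is $[0,\beta)$, with $0<\beta\leq 1$. Then $g$ induces an interval exchange of the circle $\mathbb{R}/\beta\mathbb{Z}$ without periodic points. The discontinuities of its $n$th iterate lie in $D(g^n)\cup\{0,g^{-n}(0)\}$, so their number is bounded. Apply the first case to this circle, after rescaling, and extend the conjugating map by the identity on $[\beta,1)$.
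\end{proof}

\section{Proof of Theorem \ref{distortion}}

Call $\ell:\E\to[0,\infty)$ a \emph{length function} if $\ell(g^{-1})=\ell(g)$ and $\ell(g_1g_2)\leq\ell(g_1)+\ell(g_2)$. If $f$ has infinite order and lies in the subgroup generated by a finite set $S$, then
\[ \ell(f^n)\leq |f^n|_S\,\max_{s\in S}\ell(s), \qquad n\geq 1. \]
It thus suffices to find a length function with $\liminf_{n\to\infty}\ell(f^n)/n>0$. By Theorem \ref{dichotomy}, we may take $\ell=d$ unless $d(f^n)$ is bounded.

If $d(f^n)$ is bounded, Theorem \ref{classification} provides $h\in\E$ and $q\geq 1$ such that $hf^qh^{-1}$ agrees on $[0,\beta)$ with some $r_{\alpha,\beta}$ of infinite order. Since $\alpha/\beta$ is irrational, there is a $\mathbb{Q}$-linear map $P:\mathbb{R}\to\mathbb{Q}$ with $P(\alpha)=1$ and $P(\beta)=0$. Regard each $g\in\E$ as a bijection of $[0,1)\subset\mathbb{R}$. The real number $g(x)-x$ takes finitely many values, and
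\[ \ell(g)=\max_{x\in[0,1)}\bigl|P(g(x)-x)\bigr| \]
is a length function because $P$ is additive. As $hf^{qn}h^{-1}(0)\in n\alpha+\mathbb{Z}\beta$, we have $\ell(hf^{qn}h^{-1})\geq n$, and so $\ell(f^{qn})\geq n-2\ell(h)$. Division with remainder now gives $\ell(f^n)\geq n/q-O(1)$, as required. \qed

\end{document}
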